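\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{dfn}[subsection]{Definition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prp}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lma}[subsection]{Lemma}
\newtheorem{scor}[subsubsection]{Corollary}
\newtheorem{sthm}[subsubsection]{Theorem}
\newtheorem{slma}[subsubsection]{Lemma}

\theoremstyle{remark}
\newtheorem{exms}[subsection]{Examples}
\newtheorem{srmk}[subsubsection]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ri}{\mathbb{R}^\infty}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\WW}{\mathrm{W}}
\newcommand{\Str}{\mathrm{Str}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\hAut}{\mathrm{hAut}}
\newcommand{\Sg}{\Sigma}
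\newcommand{\al}{\alpha}
\newcommand{\eps}{\epsilon}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[Strict structures on infinite-dimensional manifolds]{Homotopy invariance of strict algebraic structures on infinite-dimensional manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}On a manifold modelled on $\Ri$, the space of strict algebra structures over a countable $\Sg$-free operad is shown to be weakly equivalent to the space of algebra structures over its Boardman-Vogt resolution. The corresponding statement holds for every consistent countable algebraic theory, such as groups, rings or lattices. Homotopy algebras can thus be rectified without changing the underlying space, and uniquely up to contractible choice.\end{abstract}

\maketitle

\section*{Introduction}

In \cite{BM}, Berger and Moerdijk prove that the $\WW$-construction of Boardman and Vogt \cite{BV} is a cofibrant resolution of any well-pointed $\Sg$-cofibrant operad. Such resolutions were invented to repair a defect of strict algebraic structures: a space which is homotopy equivalent to a topological monoid need not be one. The repair consists in replacing an operad $O$ by $\WW(O)$, whose algebra structures can be moved along homotopy equivalences. In the other direction, the rectification theorems of Stasheff \cite{St}, of Boardman and Vogt, and of Badzioch \cite{Ba} replace a homotopy algebra by a strict one, at the price of changing the underlying space. None of these results describes the strict structures carried by a \emph{given} space.

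We show here that this defect is absent on infinite-dimensional manifolds. Let $M$ be a manifold modelled on $\Ri=\varinjlim\R^n$, for instance an infinite Grassmannian, or the product of any countable polyhedron with $\Ri$. For an algebraic theory $P$, let $\Str_P(M)$ be the space of all $P$-algebra structures on $M$. Our main result, Theorem \ref{main}, is that \emph{every weak equivalence of theories $Q\to P$ induces a weak equivalence}
$$\Str_P(M)\lra\Str_Q(M).$$
Neither theory has to be cofibrant. We need only a point-set condition, and that the equation $x=y$ does not hold in $P$. The point-set condition is satisfied by all theories with countably many operations and equations, by the little cubes operads, and by the theory of actions of a second countable Lie group. If $Q$ is a cofibrant resolution of $P$, the theorem says that the space of strict structures on $M$ has the weak homotopy type of the space of homotopy coherent ones. In particular, it depends only on the homotopy types of $P$ and of $M$.

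Here are some consequences. The space of group structures on $\Ri$ is weakly contractible, and so is the space of structures of any other consistent countable equational kind. The space of actions of a Lie group $G$ on $M$ is weakly equivalent to the space of based maps $BG\to B\hAut(M)$. Two algebras on $\Ri$-manifolds are weakly equivalent if and only if one can be deformed continuously into a copy of the other. Hence topological groups modelled on $\Ri$ are classified up to deformation by their classifying spaces. This classification fails in finite dimensions.

The mere existence of a strict structure on $M$, given a homotopy coherent one, is not far from the literature. It can be obtained by combining a rectification theorem with the classification of $\Ri$-manifolds due to Heisey \cite{He}, cf. Sakai \cite{Sa}. The new point is that the strict structure is unique, in families of any dimension. Which equations can be satisfied continuously on a given space has been studied by Taylor \cite{Ta}, who shows that many finite complexes satisfy only trivial ones. The space of structures over a cofibrant operad was studied by Rezk \cite{Re}. Two results on group actions are close in spirit to ours: the isotopies between based-free actions on the Hilbert cube of van Mill and West \cite{vMW}, and the classification of actions on Kirchberg algebras by bundles over $BG$, up to equivariant $KK$-equivalence, of Meyer \cite{Me}. Our method does not cover Hilbert manifolds, and we leave that case open.

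The proof turns the augmentation of a bar resolution into a path of algebra structures. It borrows the back-and-forth argument from \cite{Sa}, and a criterion for neighbourhood extensors from Kruse and Liebnitz \cite{KL}; both are proved here in the fibrewise form that we need. The principle that mapping cylinders of maps with contractible fibres behave like fibrations is familiar from Hatcher \cite{Ha}.\vspace{2ex}

The sections are organised as follows.\vspace{1ex}

Section 1 explains the idea of the proof in its simplest case.\vspace{1ex}

Section 2 treats fibrewise neighbourhood extensors, their realisations and their collapses.\vspace{1ex}

Section 3 gives a criterion for such a fibrewise space to be a trivial bundle.\vspace{1ex}

Section 4 introduces tame theories and their Godement resolution.\vspace{1ex}

Section 5 proves the main theorem.\vspace{1ex}

Section 6 applies it to cofibrant resolutions, to the $\WW$-construction, to group actions and to the classification of algebras up to deformation.\vspace{1ex}

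The Appendix contains the proof of the fibrewise criterion for neighbourhood extensors.

\section{Informal description of the deformation}

Suppose that $M$ is a homotopy $P$-algebra. The two-sided bar construction gives a strict $P$-algebra $C$ containing $M$ as a deformation retract. The space $\Ri$ is itself a $P$-algebra, so $C\times\Ri$ is one too. It is an $\Ri$-manifold homotopy equivalent to $M$, and therefore homeomorphic to $M$. This produces a strict structure on $M$.

If the given structure was already strict, the procedure does not return it. We have to join the new structure to the old one by a path of strict structures. In the strict case there is an evaluation homomorphism $C\times\Ri\to M$. Its mapping cylinder is a family of algebras over the unit interval, with fibre $M$ at one end and fibre $C\times\Ri$ everywhere else. The isomorphism type of the algebra jumps at the end, but it turns out that the underlying family of spaces is a \emph{trivial bundle}. A trivialisation gives the path we want. The same mechanism exhibits the trivial involution on $\Ri$ as a limit of free ones.

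In general we are given a disc $D$ of homotopy structures which are strict on $\partial D$. We build a single family of algebras over $D\times[0,1]$ out of three bar constructions. It is the given family along the bottom and the sides, and it is strict along the top and the sides. A trivialisation then pushes the disc into the space of strict structures. The work lies in recognising that the family is trivial, and this can be checked one simplicial degree at a time.

\section{Fibrewise neighbourhood extensors}

\subsection{Basic definitions}\label{basic}Spaces are compactly generated and weak Hausdorff, and $I=[0,1]$. A \emph{compactum} is a compact metrisable space of finite covering dimension. We write $\KK$ for the class of colimits of increasing sequences of compacta. These are $k_\omega$-spaces \cite{FT}. They are Hausdorff and perfectly normal, each compact subset lies in a term of the sequence, and their finite products carry the usual product topology.

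The class $\KK$ is closed under finite products, closed subspaces, countable sums and sequential colimits of closed embeddings. It is also closed under adjunction spaces $Z\cup_fY$, with $f$ defined on a closed subspace of $Z$: filter $Z$ and $Y$ compatibly and use the countable sum theorem of dimension theory. This filtration shows that each compact subset of $Z\cup_fY$ is the image of a compact subset of $Z\sqcup Y$.

In Sections 2 and 3 we fix a compactum $B$. \emph{All spaces, maps, homotopies and cofibrations are over $B$}. The part of $Y$ over a subset $S\subseteq B$ is denoted by $Y|S$.

A space $Y\in\KK$ is an \emph{ANE} over $B$ if, for every compactum $K$ and closed $L\subseteq K$, each map $L\to Y$ extends to a neighbourhood of $L$ in $K$. ANEs are closed under fibre products, countable sums, retracts and sequential colimits of closed embeddings. When $B$ is a point we speak of \emph{absolute} ANEs. The realisation of a countable simplicial set is an absolute ANE. If $Y$ is an absolute ANE, then $Y\times B$ is an ANE over $B$.

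A closed subspace $Y\subseteq Z$ is a \emph{strong neighbourhood deformation retract} if there are an open set $V\supseteq Y$ and a homotopy $V\times I\to Z$, stationary on $Y$, from the inclusion to a map into $Y$. If one can take $V=Z$, it is a \emph{strong deformation retract}. We shall use the standard properties of fibrewise cofibrations, for which see \cite[Chapter 5]{MS}. In particular, pushouts along cofibrations and sequential colimits of cofibrations preserve homotopy equivalences.

\begin{lma}\label{extend}Let $Y$ be an ANE, let $K\in\KK$, and let $L\subseteq K$ be closed.
\begin{enumerate}
\item[(a)]Each map $L\to Y$ extends to a neighbourhood of $L$.
\item[(b)]Each map $K\times\{0\}\cup L\times I\to Y$ extends to $K\times I$.
\item[(c)]A closed ANE $Y'\subseteq Y$ is a strong neighbourhood deformation retract, and its inclusion is a cofibration. If the inclusion is a homotopy equivalence, then $Y'$ is a strong deformation retract.
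\end{enumerate}\end{lma}

\begin{proof}(a) Write $K=\varinjlim K_n$. Choose inductively a compact neighbourhood $N_n$ of $N_{n-1}\cup(L\cap K_n)$ in $K_n$, and an extension over $N_n$ of the map already given on that subset. The union of the interiors of the $N_n$ in the $K_n$ is open in $K$, and the extension is continuous on it.

(b) By (a) there is an extension $G$ to a neighbourhood. This neighbourhood contains $V\times I$ for some open $V\supseteq L$. Choose $u:K\to I$ equal to $1$ on $L$ and to $0$ off $V$, and take $G(x,u(x)t)$.

(c) By (a) there is a retraction $r:N\to Y'$ of a closed neighbourhood. Apply (a) to the map $N\times\partial I\cup Y'\times I\to Y$ given by the inclusion, by $r$ and by the constant homotopy. This gives the first assertion. As $Y'$ is a zero set, its inclusion is a cofibration. A cofibration which is a homotopy equivalence is the inclusion of a strong deformation retract.\end{proof}

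\begin{lma}\label{retract}Each $Y\in\KK$ is homeomorphic to a closed subspace of $\Ri$. Each absolute ANE is a retract of a countable polyhedron, and so has the homotopy type of a countable CW complex.\end{lma}

\begin{proof}Write $Y=\varinjlim Y_n$ and suppose that $Y_n$ is embedded in $\R^m$. Extend the embedding to a map $Y_{n+1}\to\R^m$. Add the coordinates $\lambda(x)(1,\iota(x))$, where $\iota$ is an embedding of $Y_{n+1}$ in a Euclidean space and $\lambda\geq0$ vanishes exactly on $Y_n$. This embeds $Y_{n+1}$ so that it meets $\R^m$ in $Y_n$. In the limit we get a closed embedding.

An ANE $Y\subseteq\Ri$ is a retract of a neighbourhood by Lemma \ref{extend}(a). Now $\Ri$ is a countable polyhedron, and it has subdivisions subordinate to any open cover \cite{Wh}. So the neighbourhood contains a subpolyhedron containing $Y$.\end{proof}

The next statement is proved in the Appendix.

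\begin{prp}\label{adjunction}Let $Z$ and $Y$ be ANEs, let $Z_0\subseteq Z$ be closed, and let $f:Z_0\to Y$ be a map. If $Y$ is a strong neighbourhood deformation retract of $Z\cup_fY$, then $Z\cup_fY$ is an ANE.\end{prp}

\begin{cor}\label{pushout}If $Z$, $Y$ and $Z_0$ are ANEs, then so is $Z\cup_fY$.\end{cor}

\begin{proof}The deformation of Lemma \ref{extend}(c) descends to $Z\cup_fY$.\end{proof}

\begin{lma}\label{simplicial}Let $Y_\bullet$ be a simplicial ANE.
\begin{enumerate}
\item[(a)]The $k$-th latching object is a closed ANE $L_k\subseteq Y_k$. This does not require the existence of the zeroth face operators.
\item[(b)]The realisation $|Y_\bullet|$ is an ANE.
\item[(c)]A degreewise homotopy equivalence of simplicial ANEs realises to a homotopy equivalence.
\end{enumerate}\end{lma}

\begin{proof}The degeneracy $s_j$ has the left inverse $d_{j+1}$, so it is a closed embedding. Let $L_k^j\subseteq Y_k$ be the union of the images of $s_0,\dots,s_j$. If $s_ix=s_jy$ with $i<j$, then $y=d_{j+1}s_ix=s_id_jx$. Together with $s_js_i=s_is_{j-1}$ this gives
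$$L_k^{j-1}\cap s_j(Y_{k-1})=s_j(L_{k-1}^{j-1}).$$
Thus $L_k^j$ is the pushout of the closed embeddings $L_k^{j-1}\leftarrow L_{k-1}^{j-1}\to Y_{k-1}$. This is the usual recursion for the latching object $L_k=L_k^{k-1}$, and (a) follows from Corollary \ref{pushout}.

The $k$-skeleton of $|Y_\bullet|$ is obtained from the preceding one by attaching $Y_k\times\Delta^k$ along $L_k\times\Delta^k\cup Y_k\times\partial\Delta^k$. The latter is an ANE by Corollary \ref{pushout}, and (b) follows by the same corollary. All these pushouts are along cofibrations by Lemma \ref{extend}(c), which gives (c).\end{proof}

\subsection{Collapses}\label{collapses}We call a map $f:Z\to Y$ \emph{shrinkable} if it has a section $s$ and there is a homotopy $h$ from the identity to $sf$ with $fh_t=f$ and $h_ts=s$, cf. Dold \cite{Do}. Composites of shrinkable maps are shrinkable. The augmentation of a simplicial space with an extra degeneracy realises to a shrinkable map, cf. \cite[Section 9]{May}.

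Let $Y\subseteq Z$ be ANEs such that $Y$ is a strong deformation retract of $Z$. Let $S\subseteq B$ be closed, and let $f:Z|S\to Y|S$ be shrinkable, with the inclusion as its section. The \emph{collapse of $Z$ over $S$ along $f$} is the adjunction space
$$Z/f=Z\cup_f(Y|S).$$
It agrees with $Y$ over $S$ and with $Z$ elsewhere.

\begin{lma}\label{collapse}The collapse $Z/f$ is an ANE containing $Y$ as a strong deformation retract. The map $Z\to Z/f$ is a homotopy equivalence, and its fibre powers are quotient maps.\end{lma}

\begin{proof}Take the shrinking homotopy on $Z|S$ and the constant homotopy on $Y$. By Lemma \ref{extend}(b) they extend to a homotopy of $Z$ starting at the identity. Follow this by a strong deformation retraction of $Z$ onto $Y$. Over $S$ the first half preserves the fibres of $f$, and the second half is stationary. So the whole homotopy descends to a strong deformation retraction of $Z/f$ onto $Y$.

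Since $Z/f$ is obtained by attaching $Z$ to $Y$ along the closed set $(Z|S)\cup Y$, it is an ANE by Proposition \ref{adjunction}. The map $Z\to Z/f$ is the identity on $Y$, hence a homotopy equivalence. Each compact subset of $Z/f$ is the image of a compact subset of $Z$. This property passes to fibre powers, which are therefore quotient maps.\end{proof}

\section{Stable extensors and trivial bundles}

\begin{dfn}Let $S\subseteq B$ be closed. A space $Y$ is \emph{stable off $S$} if the following holds for each compactum $K$ and each closed $L\subseteq K$ containing $K|S$: every map $K\to Y$ which is injective on $L$ is homotopic, relative to $L$, to an injective map. If $S$ is empty we say that $Y$ is \emph{stable}.\end{dfn}

\begin{lma}\label{stable}For any ANE $Y$, the space $Y\times\Ri$ is stable off $S$. So is any collapse of $Y\times\Ri$ over $S$ along a map which factors through the projection to $Y|S$.\end{lma}

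\begin{proof}In both cases $\Ri$ acts by translation in the second factor. A map $g$ from $K$ takes its values in the image of $Y\times\R^m$ for some $m$. Choose an embedding $\iota:K\to\R^n$ and a function $\lambda:K\to I$ vanishing exactly on $L$. Let $v(x)$ be the vector $\lambda(x)(1,\iota(x))$, placed in the coordinates $m+1,\dots,m+n+1$. Then $g+tv$ is the required homotopy. Indeed, a point $x\notin L$ does not lie over $S$, so these coordinates of $g(x)+v(x)$ are well defined. They do not all vanish, and they determine $x$.\end{proof}

\begin{prp}\label{homeo}Let $X\subseteq Z$ be ANEs which are both stable off $S$. Suppose that $X$ is a strong deformation retract of $Z$ and that $X|S=Z|S$. Then there is a homeomorphism $X\to Z$ over $B$ which is the identity over $S$.\end{prp}

\begin{proof}Call an embedding $h:K\to Z$ of a compact subset $K\subseteq X$ \emph{admissible} if it is the identity on $K|S$ and is homotopic to the inclusion relative to $K|S$. The empty map is admissible.

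Let $h$ be admissible and let $K'\supseteq K$ be a compact subset of $X$. Put $L=K\cup(K'|S)$. Extend $h$ to $L$ by the identity, and extend its homotopy by the constant one. The extended map is injective on $L$. By Lemma \ref{extend}(b) it extends further to a map $K'\to Z$ homotopic to the inclusion relative to $K'|S$. As $Z$ is stable off $S$, we can make this map injective by a homotopy relative to $L$. So $h$ has an admissible extension to $K'$.

Next let $K''\supseteq h(K)$ be a compact subset of $Z$, and put $L=h(K)\cup(K''|S)$. As before, $h^{-1}$ extends by the identity to an injective map $L\to X$, and then to a map $K''\to Z$ homotopic to the inclusion relative to $K''|S$. The deformation retraction moves this map into $X$ without changing it on $L$. As $X$ is stable off $S$, a further homotopy relative to $L$ gives an embedding $K''\to X$. Its inverse is an admissible extension of $h$ with image $K''$.

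Alternating these two steps, we get an increasing sequence of admissible embeddings. We can arrange that every compact subset of $X$ lies in one of their domains, and every compact subset of $Z$ in one of their images. Their union is the required homeomorphism.\end{proof}

An \emph{$\Ri$-manifold} is a space homeomorphic to $K\times\Ri$ for a non-empty countable polyhedron $K$. By Heisey's theorem \cite{He}, these are exactly the non-empty paracompact manifolds modelled on $\Ri$ with countably many components. They include the infinite spheres, projective spaces and Grassmannians, and the stable classical groups. The case where $B$ is a point recovers the following result of Heisey and Sakai.

\begin{cor}\label{manifold}Homotopy equivalent stable absolute ANEs are homeomorphic. In particular, each non-empty stable absolute ANE is an $\Ri$-manifold.\end{cor}

\begin{proof}The mapping cylinder $Z$ of a homotopy equivalence is an ANE by Corollary \ref{pushout}. Both ends are strong deformation retracts of the stable ANE $Z\times\Ri$, and so both are homeomorphic to it. The second assertion follows from Lemmas \ref{retract} and \ref{stable}.\end{proof}

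\section{Tame theories and their Godement resolution}

From now on, an ANE is absolute unless a base is mentioned.

\subsection{Theories}A functor $k\mapsto F(k)$ from finite sets to spaces extends to an endofunctor of spaces by the coend
$$F(Y)=\int^kF(k)\times Y^k.$$
We call such endofunctors \emph{finitary}. They are closed under composition and colimits, and they commute with sequential colimits and with realisation. They are continuous functors, so they preserve homotopies and shrinkable maps. A map $F'\to F$ is a \emph{weak equivalence} if $F'(k)\to F(k)$ is one for all $k\geq0$.

A \emph{theory} $P$ is a monad whose underlying functor is finitary. Equivalently, it consists of spaces $P(k)$ of $k$-ary operations, with projections and substitution maps subject to the usual rules, cf. \cite[Chapter II]{BV}. Each space $X$ has a theory $\End(X)$ with $\End(X)(k)=\Map(X^k,X)$. A $P$-algebra structure on $X$ is a map of theories $P\to\End(X)$. These structures form a closed subspace
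$$\Str_P(X)\subseteq\prod_{k\geq0}\Map(P(k)\times X^k,X).$$
A map $B\to\Str_P(X)$ is the same as a fibrewise $P$-algebra structure on $X\times B$.

\begin{dfn}A finitary functor or a theory is \emph{tame} if it takes ANEs to ANEs. A theory $P$ is \emph{consistent} if the two projections in $P(2)$ are distinct.\end{dfn}

\begin{exms}\label{examples}By Lemma \ref{retract}, it suffices to check tameness on countable polyhedra.

(a) Let $P$ be the realisation of a countable simplicial theory $P_\bullet$. For a countable simplicial set $Y_\bullet$, the space $P(|Y_\bullet|)$ is the realisation of the countable simplicial set $[n]\mapsto P_n(Y_n)$. So $P$ is tame. This covers every theory defined by countably many operations and equations.

(b) An operad $O$ defines the consistent theory $Y\mapsto\coprod_nO(n)\times_{\Sg_n}Y^n$, with the same algebras. If each $O(n)$ is a countable free $\Sg_n$-CW complex, this theory is tame by Corollary \ref{pushout}. It is also tame if each $O(n)$ is a Euclidean neighbourhood retract with free action, as for the little cubes operads. Indeed, $O(n)\times_{\Sg_n}Y^n$ is then a Euclidean neighbourhood retract for each finite polyhedron $Y$.\end{exms}

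\begin{lma}\label{weq}A weak equivalence $F'\to F$ of tame finitary functors induces a homotopy equivalence $F'(Y)\to F(Y)$ for each ANE $Y$.\end{lma}

\begin{proof}If $Y$ is countably infinite and discrete, then $F(Y)$ is the colimit of the $F(k)$, $k\geq1$, along split closed embeddings. So the map is a weak equivalence for all countable discrete $Y$, and hence a homotopy equivalence by Lemma \ref{retract}. In general we may assume that $Y=|Y_\bullet|$ for a countable simplicial set $Y_\bullet$. Then $F(Y)=|F(Y_\bullet)|$, and Lemma \ref{simplicial}(c) applies.\end{proof}

The algebra used in the next proof is the familiar algebra of step functions, cf. Hartman and Mycielski \cite{HM}.

\begin{prp}\label{line}Let $P$ be a consistent tame theory. Then $\Ri$ carries a $P$-algebra structure, and the unit $\eta:Y\to P(Y)$ is a closed embedding for each $Y\in\KK$.\end{prp}

\begin{proof}Let $F=\varinjlim_m P(m)$ be the free algebra on generators $x_1,x_2,\dots$. By consistency these generators are distinct, and $x_i\notin P(m)$ for $i>m$. Let $E$ be the realisation of the simplicial algebra $[k]\mapsto F^{k+1}$. It is a contractible $P$-algebra, and an ANE by Lemma \ref{simplicial}(b). Its points are ordered formal sums $t_0f_0+\dots+t_kf_k$ with $t\in\Delta^k$ and $f_i\in F$. Terms with coefficient zero may be deleted, and adjacent terms with the same $f_i$ may be merged.

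We check that $E$ is stable. Let $g:K\to E$ be injective on $L$. As $K$ is compact, the points $g(x)$ involve only elements of some $P(m)$. Choose an embedding $\iota:K\to\Delta^n$ and a function $\lambda:K\to I$ vanishing exactly on $L$, and put
$$g_t(x)=(1-t\lambda(x))\,g(x)+t\lambda(x)\sum_{i=0}^n\iota_i(x)\,x_{m+1+i}.$$
The coefficients of the new generators in $g_1(x)$ determine $\lambda(x)$, and they determine $x$ if $x\notin L$. So $g_1$ is injective. By Corollary \ref{manifold}, $E$ is homeomorphic to $\Ri$.

A closed embedding $Y\to\Ri$ exists by Lemma \ref{retract}. It factors through $\eta$, which is therefore a closed embedding as well.\end{proof}

\subsection{The Godement resolution}The forgetful functor $\UU$ from theories to finitary functors has a left adjoint $\FF$. Explicitly,
$$\FF(F)(Y)=\varinjlim_iT_i(Y),\qquad T_0(Y)=Y,\qquad T_{i+1}(Y)=Y\sqcup F(T_i(Y)),$$
and $\Str_{\FF(F)}(X)=\Map(F(X),X)$. The adjunction gives a simplicial theory $\GG_n(P)=(\FF\UU)^{n+1}(P)$ augmented over $P$. Realisation preserves finite products, so
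$$\GG(P)=|\GG_\bullet(P)|$$
is a theory over $P$. This is an unpointed analogue, for theories, of the Godement resolution of \cite[Section 8.3]{BM}. We do not claim that it is cofibrant.

\begin{lma}\label{godement}The functor $\FF\UU$ preserves tame theories and weak equivalences between them. If $P$ is tame, then $\GG(P)$ is tame, and $\GG(P)(Y)\to P(Y)$ is shrinkable for every $Y$.\end{lma}

\begin{proof}Take $F=\UU(P)$ and let $Y$ be an ANE. Each $T_i(Y)$ is an ANE. The map $T_0(Y)\to T_1(Y)$ is the inclusion of a summand. The map $T_1(Y)\to T_2(Y)$ has a left inverse, induced by $P(Y\sqcup PY)\to PPY\to PY$. Hence all the later maps have left inverses too. So $\FF\UU(P)(Y)$ is a sequential colimit of closed embeddings of ANEs. A weak equivalence of tame theories induces a homotopy equivalence on each $T_i(Y)$, by induction and Lemma \ref{weq}, and hence on the colimit.

We have $\GG(P)(Y)=|\GG_\bullet(P)(Y)|$, which is an ANE by Lemma \ref{simplicial}(b). The unit of the adjunction provides an extra degeneracy for $\GG_\bullet(P)(Y)\to P(Y)$.\end{proof}

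\section{Homotopy invariance of the space of structures}

\begin{thm}\label{main}Let $M$ be an $\Ri$-manifold, and let $Q\to P$ be a weak equivalence of tame theories with $P$ consistent. Then the induced map
$$\Str_P(M)\lra\Str_Q(M)$$
is a weak homotopy equivalence.\end{thm}

\begin{proof}The theory $Q$ is consistent because it maps to $P$. Consider the commutative square
$$\begin{array}{ccc}\Str_P(M)&\lra&\Str_Q(M)\\ \big\downarrow&&\big\downarrow\\ \Str_{\GG(P)}(M)&\lra&\Str_{\GG(Q)}(M).\end{array}$$
The vertical maps are weak equivalences by Lemma \ref{godement} and Proposition \ref{rectify} below. The lower map is a weak equivalence by Proposition \ref{tot} below.\end{proof}

\begin{prp}\label{rectify}Let $M$ be an $\Ri$-manifold, and let $\phi:Q\to P$ be a map of tame theories with $P$ consistent. Suppose that $Q(Y)\to P(Y)$ is shrinkable for every ANE $Y$. Then $\Str_P(M)\to\Str_Q(M)$ is a weak homotopy equivalence.\end{prp}

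\begin{proof}Each map $Q(k)\to P(k)$ has a section. So $\Str_P(M)$ is the subspace of $\Str_Q(M)$ formed by the structures which factor through $\phi$. Let $D$ be a disc of dimension $\geq0$, and let $\al:D\to\Str_Q(M)$ take $\partial D$ into $\Str_P(M)$. We must deform $\al$ into $\Str_P(M)$ relative to $\partial D$. Put
$$B=D\times I,\qquad R=\partial D\times I,\qquad S=R\cup(D\times\{1\}),\qquad T=R\cup(D\times\{0\}),$$
so that $S\cap T=R$. Put $X=M\times B$. For $b=(z,t)$, let $M_b$ be the $Q$-algebra $(M,\al(z))$. It is a $P$-algebra when $b\in R$.\vspace{1ex}

(1) \emph{A simplicial algebra over $B$.} The bar resolutions of the algebras $M_b$ form a simplicial fibrewise $Q$-algebra
$$A_k=Q^{k+1}(M)\times B,$$
in which only the last face operator depends on $b$. It is a simplicial ANE over $B$. It is augmented over $X$ and has an extra degeneracy, so the unit $X\to|A_\bullet|$ is a homotopy equivalence over $B$.

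The map $\phi$ induces
$$Q\,Q^k(M)\overset{u}{\lra}P\,Q^k(M)\overset{v}{\lra}P\,P^k(M).$$
The map $u$ is shrinkable by hypothesis. The map $v$ is the composite of the maps $PQ^i(\phi_Y)$ with $Y=P^{k-i-1}(M)$, so it is shrinkable too. We use the sections to regard the three spaces as nested.

Collapse $A_k$ over $S$ along $u$. By Lemma \ref{collapse}, the result is an ANE over $B$ containing $PQ^k(M)\times B$, and hence $P^{k+1}(M)\times B$, as a strong deformation retract. Over $R$ it equals $PQ^k(M)\times R$. We may therefore collapse it again, over $R$ along $v$. Call the result $C_k$. It is an ANE over $B$, and $A_k\to C_k$ is a homotopy equivalence over $B$. Its fibre over $b$ is
$$Q\,Q^k(M_b)\ \text{ if }b\notin S,\qquad P\,Q^k(M_b)\ \text{ if }b\in S\setminus R,\qquad P\,P^k(M_b)\ \text{ if }b\in R.$$
These are the terms of three two-sided bar constructions. The last one is defined because $M_b$ is a $P$-algebra for $b\in R$. On each fibre, $A_\bullet\to C_\bullet$ is a surjective homomorphism of simplicial $Q$-algebras. The fibre powers of $A_k\to C_k$ are quotient maps, so the simplicial operators and the algebra operations of $C_\bullet$ are continuous. Thus $C_\bullet$ is a simplicial fibrewise $Q$-algebra, and its fibres over $S$ are simplicial $P$-algebras.\vspace{1ex}

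(2) \emph{Its realisation.} Realisation preserves fibre products \cite[Section 11]{May}. So $C=|C_\bullet|$ is a fibrewise $Q$-algebra whose fibres over $S$ are $P$-algebras. By Lemma \ref{simplicial}, $C$ is an ANE over $B$, and $|A_\bullet|\to C$ is a homotopy equivalence over $B$. Hence so is the unit $X\to C$.

The composite $X\to C_0\to P(M)\times B$ is a closed embedding by Proposition \ref{line}. So $X\to C$ is a closed embedding. By Lemma \ref{extend}(c), $X$ is a strong deformation retract of $C$ over $B$.

Since $S\cap T=R$, only the first and the third bar construction occur over $T$. Both have an augmentation to $M_b$ and an extra degeneracy, compatible with $\phi$. These descend from $A_\bullet|T$ to $C_\bullet|T$. We obtain a shrinkable fibrewise homomorphism
$$\eps:C|T\lra X|T$$
whose section is the inclusion.\vspace{1ex}

(3) \emph{Stabilisation.} Give $\Ri$ a $P$-algebra structure, by Proposition \ref{line}. Then $C\times\Ri$ is a fibrewise $Q$-algebra and an ANE over $B$. It contains $X=X\times\{0\}$ as a strong deformation retract. The composite
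$$(C\times\Ri)|T\lra C|T\overset{\eps}{\lra}X|T$$
is a shrinkable fibrewise homomorphism. Let $Z$ be the collapse of $C\times\Ri$ over $T$ along it.

By Lemma \ref{collapse}, $Z$ is an ANE over $B$ containing $X$ as a strong deformation retract, and the algebra operations descend continuously to $Z$. The fibres of $Z$ over $S$ are $P$-algebras, and its fibre over $b\in T$ is the algebra $M_b$. Both $X$ and $Z$ are stable off $T$ by Lemma \ref{stable}.\vspace{1ex}

(4) \emph{Trivialisation.} Proposition \ref{homeo} gives a homeomorphism $M\times B\to Z$ over $B$ which is the identity over $T$. Transport of structure along it defines a map
$$\beta:D\times I\lra\Str_Q(M).$$
It satisfies $\beta(z,t)=\al(z)$ for $(z,t)\in T$, and it takes $S$ into $\Str_P(M)$. This is the required deformation.\end{proof}

\begin{prp}\label{tot}Let $Q\to P$ be a weak equivalence of tame theories, and let $X$ be an ANE. Then $\Str_{\GG(P)}(X)\to\Str_{\GG(Q)}(X)$ is a weak homotopy equivalence.\end{prp}

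\begin{proof}Any finite family of points of the spaces $|\GG_\bullet(P)(k)|$ can be represented in one simplicial degree $n$, with one and the same point of $\Delta^n$. So a map of theories $\GG(P)\to\End(X)$ is the same as a compatible family of maps $\Delta^n\to\Str_{\GG_n(P)}(X)$. In other words,
$$\Str_{\GG(P)}(X)=\mathrm{Tot}\,\Str_{\GG_\bullet(P)}(X).$$
Write $\GG_n(P)=\FF(F_n)$ with $F_n=\UU(\FF\UU)^n(P)$. Then
$$\Str_{\GG_n(P)}(X)=\Map(F_n(X),X).$$
By Lemmas \ref{godement} and \ref{weq}, the map $Q\to P$ induces a homotopy equivalence on each of these spaces.

It remains to check that the cosimplicial spaces are Reedy fibrant, for then $\mathrm{Tot}$ preserves the equivalence \cite[Chapter X]{BK}. Every degeneracy of $\GG_\bullet(P)$ is obtained by applying $\FF$ to a map $F_n\to F_{n+1}$. Every face except the outermost one, which we number $d_0$, is obtained by applying $\FF$ to a map $F_{n+1}\to F_n$. These maps make $F_\bullet(X)$ into a simplicial ANE without zeroth faces. By Lemmas \ref{simplicial}(a) and \ref{extend}(c), its latching maps $L_n\to F_n(X)$ are cofibrations. The matching maps of our cosimplicial space are the restrictions $\Map(F_n(X),X)\to\Map(L_n,X)$, and so they are fibrations. The same argument applies to $Q$.\end{proof}

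\section{Particular instances of the theorem}

Throughout this section, $M$ is an $\Ri$-manifold and $P$ is a consistent tame theory.

\subsection{Cofibrant resolutions of theories}\label{cofibrant}Simplicial theories are the simplicial objects of a many-sorted variety. They form a model category in which weak equivalences and fibrations are detected in each arity \cite[II.4]{Q}. By a \emph{cofibrant resolution} of $P$ we mean a weak equivalence $Q=|Q_\bullet|\to P$, where $Q_\bullet$ is a countable cofibrant simplicial theory.

Such resolutions exist. Start from the initial theory and repeat the following step countably often. Attach a free filler for each horn in each $Q_\bullet(k)$. For each map $\partial\Delta^n\to Q_\bullet(k)$, attach one free cell for each homotopy class of fillers of its image in $\Sing\,P(k)$. There are only countably many such classes, by Lemma \ref{retract}.

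For any space $X$, the singular complex of $\Str_Q(X)$ is the derived mapping space from $\Sing\,P$ to $\Sing\,\End(X)$. Thus $\Str_Q(X)$ is the space of \emph{homotopy $P$-algebra structures} on $X$. The next lemma is the form for theories of the classical homotopy invariance property, cf. \cite{BV}, \cite{Re}, \cite{BM0}.

\begin{slma}\label{transfer}Let $Q$ be a cofibrant resolution of $P$.
\begin{enumerate}
\item[(a)]If $X$ and $X'$ are homotopy equivalent, then $\Str_Q(X)$ and $\Str_Q(X')$ are weakly equivalent.
\item[(b)]If some homomorphism $(X,\al)\to(X,\beta)$ of $Q$-algebras is homotopic to the identity, then $\al$ and $\beta$ lie in the same path component of $\Str_Q(X)$.
\end{enumerate}\end{slma}

\begin{proof}For a space $X$ over a base $B$, let $\End_B(X)$ be the theory of fibrewise operations. For $p:Y\to X$ over $B$, let $\End_B(p)$ be the theory of pairs of operations commuting with $p$. Its $k$-th space is the pullback of
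$$\Map_B(Y^k,Y)\lra\Map_B(Y^k,X)\longleftarrow\Map_B(X^k,X),$$
where powers are taken over $B$. Suppose that $p$ is a fibration and a homotopy equivalence over $B$. Then the first map is a trivial fibration and the second a homotopy equivalence. So $\End_B(p)$ maps by weak equivalences to $\End_B(Y)$ and to $\End_B(X)$.

For a homotopy equivalence $f:X\to X'$ over $B$, both projections of its fibrewise mapping path space are of this kind. This links $\End_B(X)$ to $\End_B(X')$ by a zigzag of four weak equivalences. Taking $B$ to be a point gives (a).

For (b), take $B=I$. Let $f:X\times I\to X\times I$ be given by a homotopy from the identity to the homomorphism. The zigzag commutes with restriction to $\partial I$. Over $\partial I$, give the source of $f$ the structures $(\al,\al)$ and the target the structures $(\al,\beta)$. The mapping path space then becomes a fibrewise $Q$-algebra over $\partial I$, and both projections become homomorphisms. So the five restricted theories receive compatible maps from $Q$. Now $(\al,\al)$ lifts to $\End_I(X\times I)=\End(X)^I$. By the zigzag, $(\al,\beta)$ lifts to $\End(X)^I$ in the homotopy category of simplicial theories. Hence $\al$ and $\beta$ are equal in that category, and they are homotopic because $Q_\bullet$ is cofibrant.\end{proof}

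\begin{scor}\label{invariance}Let $Q$ be a cofibrant resolution of $P$, and let $X$ be any space homotopy equivalent to $M$. Then $\Str_P(M)$ is weakly equivalent to $\Str_Q(X)$. In particular, $M$ carries a $P$-algebra structure as soon as $X$ does, and $\Str_P(\Ri)$ is weakly contractible.\end{scor}

\begin{proof}Combine Theorem \ref{main}, Examples \ref{examples}(a) and Lemma \ref{transfer}(a). For the last assertion, take $X$ to be a point.\end{proof}

Consistency cannot be dropped. For the theory defined by $x=y$, the space $\Str_P(\Ri)$ is empty, while $\Str_Q(\Ri)$ is weakly contractible.

\subsection{The Boardman-Vogt resolution of an operad}

\begin{scor}\label{operad}Let $O$ be a topological operad. Suppose that each $O(n)$ is a countable free $\Sg_n$-CW complex and that the unit is a vertex. Then the augmentation $\WW(O)\to O$ induces a weak homotopy equivalence
$$\Str_O(M)\lra\Str_{\WW(O)}(M).$$\end{scor}

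\begin{proof}The operad $\WW(O)$ is a cofibrant resolution of $O$ by \cite[Theorem 5.1]{BM}. As in \ref{cofibrant}, choose a countable cofibrant simplicial operad $O'$ and a weak equivalence $|O'|\to\WW(O)$. This is a weak equivalence between fibrant and cofibrant objects of the model category of topological operads \cite{BM0}, hence a homotopy equivalence of operads. So $\Str_{\WW(O)}(M)\to\Str_{|O'|}(M)$ is a homotopy equivalence.

The symmetric groups act freely on $O$, and therefore on $|O'|$. It follows that $|O'|\to O$ induces a weak equivalence of the associated theories. Both are tame by Examples \ref{examples}. Thus $\Str_O(M)\to\Str_{|O'|}(M)$ is a weak equivalence by Theorem \ref{main}.\end{proof}

For instance, the space of strictly associative unital multiplications on $M$ is weakly equivalent to the space of $A_\infty$-structures on $M$.

\subsection{Group actions}Let $\hAut(M)$ be the monoid of self homotopy equivalences of $M$. For a grouplike monoid $H$, the derived space of homomorphisms $G\to H$ is the space of based maps $BG\to BH$, cf. Vogt \cite{Vo}. Regarding a group as an operad with unary operations only, we deduce the following from Corollary \ref{operad}.

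\begin{scor}\label{actions}Let $G$ be a second countable Lie group, for instance a countable discrete group. The space of continuous actions of $G$ on $M$ is weakly equivalent to $\Map_*(BG,B\hAut(M))$.\end{scor}

For $G=\mathbb{Z}$ this says that the inclusion of the homeomorphism group of $M$ in $\hAut(M)$ is a weak equivalence. Together with Corollary \ref{manifold}, it gives the known fact that every homotopy equivalence of $\Ri$-manifolds is homotopic to a homeomorphism.

\subsection{Classification up to deformation}Call two $P$-algebras $(N,\al)$ and $(M,\beta)$ \emph{deformation equivalent} if some homeomorphism $N\to M$ carries $\al$ into the path component of $\beta$ in $\Str_P(M)$. Call them \emph{weakly equivalent} if they are linked by a zigzag of homomorphisms which are weak equivalences.

\begin{sthm}\label{classify}Every non-empty $P$-algebra with countably many path components and countable homotopy groups is weakly equivalent to a $P$-algebra on an $\Ri$-manifold. Two $P$-algebras on $\Ri$-manifolds are weakly equivalent if and only if they are deformation equivalent.\end{sthm}

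\begin{proof}Fix a cofibrant resolution $Q=|Q_\bullet|$ of $P$, and let $X$ be an algebra as in the first assertion. Close a countable set of simplices of $\Sing\,X$ repeatedly under the operations of $Q_\bullet$ and under fillers as in \ref{cofibrant}. This gives a countable $Q_\bullet$-subalgebra whose realisation $Y$ maps to $X$ by a weak equivalence. The bar construction $C=|PQ^\bullet(Y)|$ is a $P$-algebra and an ANE, with a homomorphism to $X$. The maps $Y\to|QQ^\bullet(Y)|\to C$ are homotopy equivalences, by the extra degeneracy and Lemmas \ref{weq} and \ref{simplicial}. So $C\times\Ri\to X$ is a homomorphism and a weak equivalence. Its source is an $\Ri$-manifold by Corollary \ref{manifold}.

A path $\al_t$ in $\Str_P(M)$ makes $M^I$ into a $P$-algebra, by using $\al_t$ at time $t$. The two evaluations are homomorphisms and homotopy equivalences. So deformation equivalent algebras are weakly equivalent.

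Conversely, by forming homotopy pullbacks, any zigzag of weak equivalences between algebras $N$ and $M$ can be shortened to a single span $N\leftarrow X\to M$. By the first paragraph we may assume that $X$ is an $\Ri$-manifold. It therefore suffices to treat a homomorphism $f:(N,\al)\to(M,\beta)$ which is a homotopy equivalence. As $f$ is homotopic to a homeomorphism, we may assume that $N=M$ and that $f$ is homotopic to the identity. Then $\al$ and $\beta$ lie in the same path component of $\Str_Q(M)$ by Lemma \ref{transfer}(b). By Theorem \ref{main}, they lie in the same path component of $\Str_P(M)$.\end{proof}

Weak equivalence classes of topological groups correspond to connected weak homotopy types under the classifying space functor, cf. Kan \cite{Ka}. This gives:

\begin{scor}\label{groups}The classifying space functor induces a bijection between deformation classes of topological groups on $\Ri$-manifolds and homotopy types of connected countable CW complexes.\end{scor}

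For example, the classifying space of any group structure on $\mathbb{C}P^\infty$ is a $K(\mathbb{Z},3)$. Theorem \ref{classify}, applied to abelian groups, shows that one of these structures is commutative. Hence every group structure on $\mathbb{C}P^\infty$ can be deformed to a commutative one.

\begin{srmk}The factor $\Ri$ cannot be replaced by any $\R^n$. By Rector \cite{Rec}, the sphere $S^3$ has uncountably many deloopings. So $S^3\times\Ri$ carries uncountably many deformation classes of group structures. A group structure on $S^3\times\R^n$, on the other hand, is a Lie group \cite{MZ}. Its maximal compact subgroup is $SU(2)$, so its classifying space is always $\mathbb{H}P^\infty$. Nor can $\Ri$ be replaced by the Hilbert cube, which is contractible but has the fixed point property, and so carries no group structure.\end{srmk}

\section{Appendix: Adjunction spaces of fibrewise extensors}

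We prove Proposition \ref{adjunction}. For metrisable spaces over a point this is a theorem of Kruse and Liebnitz \cite{KL}, cf. also Hyman \cite{Hy}. As our spaces need not be metrisable, we take care to keep the partial extension inside a compactum. All maps are over $B$.

Put $E=Z\cup_fY$. Let $h:V\times I\to E$ be a homotopy, stationary on $Y$, from the inclusion of an open set $V\supseteq Y$ to a retraction $h_1:V\to Y$. Let $(K,d)$ be a compactum, let $L\subseteq K$ be closed, and let $g:L\to E$ be a map. Put $L_0=g^{-1}(Y)$.\vspace{1ex}

(1) \emph{Extension away from $L_0$.} The restriction of $g$ to $L\setminus L_0$ lifts to a map into a compactum $Z'\subseteq Z$. Embed $Z'$ in $B\times\R^m$ over $B$. As $Z$ is an ANE, the inclusion $Z'\to Z$ extends to a compact neighbourhood $N$ of $Z'$ in $B\times\R^m$. By Tietze's theorem, the lift extends to a map $K\setminus L_0\to B\times\R^m$. This takes an open neighbourhood $U$ of $L\setminus L_0$ into $N$. Composing with $N\to Z\to E$, we obtain a map $g_1:U\to E$ which agrees with $g$ on $L\setminus L_0$. If $L_0$ is empty, we are done.

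Otherwise, note that the images of $g$ and $g_1$ lie in a single compactum of $E$, with metric $\rho$ say. For $y\in L\setminus L_0$ put $\delta(y)=d(y,L_0)/2$. Let $U'$ be the set of those $x\in U$ for which some $y\in L\setminus L_0$ satisfies
$$d(x,y)<\delta(y)\quad\text{and}\quad\rho(g_1(x),g(y))<\delta(y).$$
It is an open neighbourhood of $L\setminus L_0$. Suppose that points $x_i\in U'$, with witnesses $y_i$, converge to $x\in L_0$. The triangle inequality gives $\delta(y_i)<d(x_i,x)$. So $y_i\to x$, and hence $g_1(x_i)\to g(x)$. Thus $g$ and $g_1$ together define a continuous map $\bar g:L_0\cup U'\to E$.\vspace{1ex}

(2) \emph{Extension near $L_0$.} Choose $\lambda:K\setminus L_0\to I$ which vanishes on an open neighbourhood $U_0$ of $L\setminus L_0$, and such that the closure $F'$ of $\{\lambda<1\}$ in $K\setminus L_0$ lies in $U'$. Then $F=F'\cup L_0$ is closed in $K$. Choose a compact neighbourhood $W$ of $L_0$ with $\bar g(F\cap W)\subseteq V$. As $Y$ is an ANE, we can shrink $W$ so that $h_1\bar g:F\cap W\to Y$ extends to a map $r:W\to Y$. Define $G:W\to E$ by
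$$G(x)=\begin{cases}h(\bar g(x),\lambda(x))&\text{if }x\in F',\\ r(x)&\text{if }x\in L_0\text{ or }\lambda(x)=1.\end{cases}$$
The two formulas agree where both apply, so $G$ is continuous on $W\setminus L_0$. At a point $x\in L_0$ we have $r(x)=g(x)$. The first formula also tends to $g(x)$ there, because $h$ is stationary on $Y$ and $I$ is compact. So $G$ is continuous.

Finally, $G$ agrees with $\bar g$ on $U_0\cap W$. The two maps therefore define an extension of $g$ to the union of $U_0$ and the interior of $W$, which is a neighbourhood of $L$.\qed

\begin{thebibliography}{99}

\bibitem{Ba}B. Badzioch, \emph{Algebraic theories in homotopy theory}, Ann. of Math. 155 (2002), 895--913.

\bibitem{BM0}C. Berger and I. Moerdijk, \emph{Axiomatic homotopy theory for operads}, Comment. Math. Helv. 78 (2003), 805--831.

\bibitem{BM}C. Berger and I. Moerdijk, \emph{The Boardman-Vogt resolution of operads in monoidal model categories}, Topology 45 (2006), 807--849.

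\bibitem{BV}J. M. Boardman and R. M. Vogt, \emph{Homotopy invariant algebraic structures on topological spaces}, Lecture Notes in Math. 347, Springer, 1973.

\bibitem{BK}A. K. Bousfield and D. M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem{Do}A. Dold, \emph{Partitions of unity in the theory of fibrations}, Ann. of Math. 78 (1963), 223--255.

\bibitem{FT}S. P. Franklin and B. V. Smith Thomas, \emph{A survey of $k_\omega$-spaces}, Topology Proc. 2 (1977), 111--124.

\bibitem{HM}S. Hartman and J. Mycielski, \emph{On the imbedding of topological groups into connected topological groups}, Colloq. Math. 5 (1958), 167--169.

\bibitem{Ha}A. E. Hatcher, \emph{Higher simple homotopy theory}, Ann. of Math. 102 (1975), 101--137.

\bibitem{He}R. E. Heisey, \emph{Manifolds modelled on the direct limit of lines}, Pacific J. Math. 102 (1982), 47--54.

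\bibitem{Hy}D. M. Hyman, \emph{A generalization of the Borsuk-Whitehead-Hanner theorem}, Pacific J. Math. 23 (1967), 263--271.

\bibitem{Ka}D. M. Kan, \emph{A combinatorial definition of homotopy groups}, Ann. of Math. 67 (1958), 282--312.

\bibitem{KL}A. H. Kruse and P. W. Liebnitz, \emph{An application of a family homotopy extension theorem to ANR spaces}, Pacific J. Math. 16 (1966), 331--336.

\bibitem{May}J. P. May, \emph{The geometry of iterated loop spaces}, Lecture Notes in Math. 271, Springer, 1972.

\bibitem{MS}J. P. May and J. Sigurdsson, \emph{Parametrized homotopy theory}, Math. Surveys Monogr. 132, Amer. Math. Soc., 2006.

\bibitem{Me}R. Meyer, \emph{On the classification of group actions on $C^*$-algebras up to equivariant $KK$-equivalence}, arXiv:1906.11163.

\bibitem{vMW}J. van Mill and J. E. West, \emph{Fixed-point sets of semifree group actions on infinite-dimensional compact convex sets and their manifolds}, arXiv:2610.09561.

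\bibitem{MZ}D. Montgomery and L. Zippin, \emph{Topological transformation groups}, Interscience, 1955.

\bibitem{Q}D. G. Quillen, \emph{Homotopical algebra}, Lecture Notes in Math. 43, Springer, 1967.

\bibitem{Rec}D. L. Rector, \emph{Loop structures on the homotopy type of $S^3$}, Lecture Notes in Math. 249, Springer, 1971, 99--105.

\bibitem{Re}C. Rezk, \emph{Spaces of algebra structures and cohomology of operads}, PhD thesis, MIT, 1996.

\bibitem{Sa}K. Sakai, \emph{On $\Ri$-manifolds and $Q^\infty$-manifolds}, Topology Appl. 18 (1984), 69--79.

\bibitem{St}J. D. Stasheff, \emph{Homotopy associativity of $H$-spaces I}, Trans. Amer. Math. Soc. 108 (1963), 275--292.

\bibitem{Ta}W. Taylor, \emph{Spaces and equations}, Fund. Math. 164 (2000), 193--240.

\bibitem{Vo}R. M. Vogt, \emph{Homotopy homomorphisms and the classifying space functor}, arXiv:1203.4978.

\bibitem{Wh}J. H. C. Whitehead, \emph{Simplicial spaces, nuclei and $m$-groups}, Proc. London Math. Soc. 45 (1939), 243--327.

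\end{thebibliography}

\end{document}
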